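\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\arraystretch}{1.3}

\begin{document}

\begin{center}
{\Large\bf GUT Breaking on $M^4\times T^2$ with an Exactly Stable Proton}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct non-supersymmetric $SU(5)$ models on $M^4\times T^2$, with the gauge and Higgs
fields in the bulk and the chiral fermions on three 3-branes. Only a Wilson line breaks $SU(5)$,
so the unified symmetry is intact at every point. Charge is therefore quantized, and the
differences of the gauge couplings are calculable. The Wilson line also splits the Higgs triplet
from the doublet. The rotation of the torus by $2\pi/3$ is an anomaly-free symmetry that acts on
the light fields as baryon triality, so the proton is exactly stable for any compactification
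scale. At one loop the vacuum is locally stable, and the couplings unify in two examples with
compactification scales $1\times10^{14}$~GeV and $3\times10^{10}$~GeV. We also prove that no
other flat compactification with at most two extra dimensions keeps $SU(5)$ locally unbroken
and protects the proton by a non-anomalous symmetry.
\end{abstract}

\section{Introduction}

The $SU(5)$ grand unified theory (GUT)~\cite{GG} explains the charges of the quarks and leptons
and relates the three gauge couplings. It also has to explain how $SU(5)$ is broken, why the
Higgs triplet is heavy, and why the proton lives so long.

Orbifold boundary conditions answer the first two questions~\cite{Kaw,AF,HN}. To answer the
third, Li~\cite{Li} considered $M^4\times T^2/(Z_2\times Z_2')$ and placed the Standard Model
(SM) fermions at a fixed point where the $X,Y$ bosons and the Higgs triplets vanish. As he
noted, charge quantization is then lost. There are two further costs. Brane kinetic terms shift
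the three gauge couplings independently. Also, the projection alone does not stabilize the
proton: it allows the brane operator $QQQL$, and derivatives of the odd fields can couple to the
brane (compare~\cite{HMR}).

Later work has followed two directions. In the first, fixed points that break the GUT group are
used to split the families, and a baryon symmetry is imposed or arises
accidentally~\cite{Hex,aGUT,SU6,KKY}. The unified group then does not control the operators at
those points. In the second, the GUT group is broken non-locally by a Wilson
line~\cite{W85,HMN,HT}. Charge is quantized and the threshold corrections are
finite~\cite{HT,FW,Ross}. M\"utter, Ratz and Vaudrevange~\cite{MRV} argued that $X$ exchange
can be absent in such models, but they gave no symmetry that forbids all proton decay operators.
In four dimensions, tree-level proton decay in $SU(5)$ can be removed by relations among the
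couplings~\cite{FG}. Exact stability has been obtained in color-flavor
unification~\cite{DK,KMS}, where the gauge group is not simple.

In this letter we obtain the advantages of both directions in the same model. As in~\cite{Li},
the space-time is six-dimensional, the $SU(5)$ gauge and Higgs fields are in the bulk, and the
SM fermions are on branes. We show the following.
\begin{enumerate}
\item On the hexagonal torus there are models in which every local operator is $SU(5)$
invariant, the massless fermions are exactly three families, and an anomaly-free symmetry
enforces $\Delta B=0 \bmod 3$. The proton is stable against operators of every dimension and
against instantons. The wrong $SU(5)$ mass relations are avoided.
\item In these models the Kaluza-Klein (KK) threshold corrections and the masses of the Wilson
line scalars can be found in closed form. The couplings can unify far below the scale
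$10^{15}$--$10^{16}$~GeV that proton decay normally requires.
\item The geometry is unique. With at most two flat extra dimensions and $SU(5)$ locally
unbroken, a non-anomalous symmetry can forbid dimension-six proton decay only on this torus,
with this Wilson line.
\end{enumerate}

The selection rule is the baryon triality of Ib\'a\~nez and Ross~\cite{IR}, which is
incompatible with conventional unification~\cite{Hex}. We use Witten's observation~\cite{W02}
that, in the presence of a Wilson line, a discrete isometry acts with different hypercharge
rotations at different fixed loci. He applied it to the triplet-doublet splitting and to
dimension-five proton decay. The new step is to redistribute the components of the
$\mathbf{10}$'s among three fixed points, so that the dimension-six operators are forbidden too.
Rotations of two extra dimensions were first used to suppress proton decay in~\cite{ADPY},
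without unification and without exact stability.

\section{$SU(5)$ Models on $M^4\times T^2$}

Let $z=x^5+ix^6$ and $\omega=e^{2\pi i/3}$. The torus is $\mathbb C/\Lambda$ with
$\Lambda=a\,\mathbb Z[\omega]$, and its area is ${\cal A}=\sqrt3a^2/2$. It is a fixed
background, and we do not divide it by any rotation. We treat the theory as an effective field
theory with a cutoff above the compactification scale.

\subsection{Boundary conditions and the rotation}

For $w=a(j+j'\omega)\in\Lambda$ define $n(w)=j+j' \bmod 3$. Then $n(\omega w)=n(w)$, and $n$
vanishes exactly on $(1-\omega)\Lambda$. Let $y=6Y$, so that
$y={\rm diag}(-2,-2,-2,3,3)$ on the $\mathbf 5$. A bulk field obeys
\begin{equation}
\Phi(z+w)=(\omega^{\tau}W)^{n(w)}\,\Phi(z),\qquad
W=\omega^{y}={\rm diag}(\omega,\omega,\omega,1,1)\in SU(5).
\label{bc}
\end{equation}
Here $\tau=0$, except for the fields $S$ introduced below.

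A component with $\kappa=y+\tau \bmod 3$ has the KK expansion
\begin{equation}
\Phi(x,z)={\cal A}^{-1/2}\sum_{p\in P_\kappa}\Phi_p(x)\,e^{ip\cdot z},\qquad
P_\kappa=\{p:\ e^{ip\cdot w}=\omega^{\kappa n(w)}\ \text{for all } w\in\Lambda\}.
\end{equation}
The union of the three sets $P_\kappa$ is the lattice dual to $(1-\omega)\Lambda$. It is
hexagonal, with spacing
\begin{equation}
M_c=\frac{4\pi}{3a}.
\end{equation}
The sublattice $P_0$ has spacing $\sqrt3M_c$, and its cosets satisfy $P_2=-P_1$. Only
components with $\kappa=0$ have zero modes. The $X,Y$ bosons and the Higgs triplet have
$\kappa\neq0$, so their lightest modes have mass $M_c$. Thus $SU(5)$ is broken to
$SU(3)\times SU(2)\times U(1)$, and the $\mathbf 5$-plet $H$ yields a single light doublet. Its
mass is tuned to the weak scale, as in the SM.

The bulk fields are listed in Table~1. All bulk fermions are six-dimensional Dirac fermions.
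The messengers have a mass $m\gtrsim M_c$ and connect the branes. The $n_S$ fields $S$ stabilize
the vacuum and are not coupled to the branes. The last two rows are optional and serve to adjust
the unification scale. We take the masses and brane couplings in the last three rows to be
small. This is technically natural, because chiral symmetries are restored when they vanish.

\begin{table}[t]
\caption{Bulk fields. The twist $\tau$ appears in Eq.~(\ref{bc}), and $c$ is the intrinsic charge
under $R$. The last column is the contribution of one copy to Eq.~(\ref{xi}).}
\begin{center}\small
\begin{tabular}{|l|c|c|c|l|c|}
\hline
field & $SU(5)$ & $\tau$ & $c$ & light modes & $(\xi_1,\xi_2,\xi_3)$\\
\hline
$A_M$ & $\mathbf{24}$ & 0 & 0 & SM gauge fields, $A_z^a$ & $(-\frac{20}3,4,\frac{28}3)$\\
$H$ & $\mathbf 5$ & 0 & 1 & Higgs doublet & $(\frac7{15},1,-\frac13)$\\
messengers $\Psi_0,\Psi_1,\Psi_2$ & $\mathbf{10}$ & 0 & $0,1,2$ & none & $O(e^{-ma})$\\
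two singlet messengers & $\mathbf 1$ & 0 & 0 & none & $0$\\
$n_S$ fermions $S$ & $\mathbf 5$ & 1 & 0 & none & $(\frac43,\frac43,\frac43)$\\
$n_5$ fermions & $\mathbf 5$ & 0 & 0 & two Dirac $(1,2)_{1/2}$ & $(-\frac{28}{15},-4,\frac43)$\\
$n_{10}$ fermions & $\mathbf{10}$ & 0 & 0 & two Dirac $(1,1)_{1}$ & $(-\frac{12}5,4,4)$\\
\hline
\end{tabular}
\end{center}
\end{table}

Since $n(\omega w)=n(w)$, the rotation $z\to\omega z$ preserves Eq.~(\ref{bc}). We combine it
with $(-1)^F$ and with an intrinsic phase $\omega^c$ that commutes with $SU(5)$. The result is a
transformation $R$ of order three,
\begin{equation}
(R\Phi)(z)=\omega^{q}\,\Phi(\omega z).
\end{equation}
We call $q \bmod 3$ the local charge. A scalar has $q=c$, the field $A_\mu$ has $q=0$, and $A_z$
and $\partial_z$ have $q=1$. The two left-handed components of a Dirac fermion have spin
$\pm\frac12$ in the $z$ plane, and hence $q=c\mp1$.

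The rotation has three fixed points on the torus,
\begin{equation}
z_k=\frac{ka}{\omega-1},\qquad \omega z_k=z_k+ka,\qquad k=0,1,2.
\end{equation}
Any two of them are a distance $\rho=a/\sqrt3$ apart. For $\tau=0$, Eq.~(\ref{bc}) gives
$(R\Phi)(z_k)=\omega^qW^k\Phi(z_k)$. We put a 3-brane at each $z_k$ and let its fields transform
in the same way. A component of a brane multiplet is then multiplied by $\omega^r$, where
\begin{equation}
r=q+k\,y \pmod 3 .
\label{r}
\end{equation}
Because $W^k\in SU(5)$, an $SU(5)$ invariant brane operator respects $R$ exactly when its local
charges add to zero. We impose $R$ on the action and allow any operator that respects it.

The points $z_k$ are smooth and the gauge group there is the full $SU(5)$. Every field is thus
an $SU(5)$ multiplet, and charge is quantized as in the four-dimensional theory.

\subsection{Brane matter and baryon triality}

The brane fermions are left-handed Weyl fermions with the charges in Table~2. The components
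$(Q,u^c,e^c)$ of a $\mathbf{10}$ have $y=(1,-4,6)$, and the components $(d^c,L)$ of a
$\bar{\mathbf 5}$ have $y=(2,-3)$.

\begin{table}[t]
\caption{Brane fermions. The charges $r$ follow from Eq.~(\ref{r}) and refer to $(Q,u^c,e^c)$,
to their conjugates, or to $(d^c,L)$. Bold entries remain massless.}
\begin{center}
\begin{tabular}{|c|l|c|c|c|}
\hline
brane & field & $SU(5)$ & $q$ & $r$\\
\hline
$z_0$ & $T_1,T_2$ & $\mathbf{10}$ & 2 & $(\mathbf 2,2,\mathbf 2)$\\
 & $T_3$ & $\mathbf{10}$ & 0 & $(0,\mathbf 0,0)$\\
 & $F_1,F_2,F_3$ & $\bar{\mathbf 5}$ & 2 & $(\mathbf 2,\mathbf 2)$\\
 & $N_1$ & $\mathbf 1$ & 2 & 2\\
\hline
$z_1$ & $T_4$ & $\mathbf{10}$ & 1 & $(\mathbf 2,\mathbf 0,1)$\\
 & $\bar T_1$ & $\overline{\mathbf{10}}$ & 0 & $(2,1,0)$\\
 & $N_2$ & $\mathbf 1$ & 2 & 2\\
\hline
$z_2$ & $T_5$ & $\mathbf{10}$ & 2 & $(1,\mathbf 0,\mathbf 2)$\\
 & $\bar T_2$ & $\overline{\mathbf{10}}$ & 2 & $(0,1,2)$\\
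 & $\bar N_1,\bar N_2$ & $\mathbf 1$ & 1 & 1\\
\hline
\end{tabular}
\end{center}
\end{table}

The mass terms allowed by $R$ and the SM gauge group are
\begin{equation}
\bar Q_1Q_5,\quad \bar Q_2Q_3,\quad \bar u^c_b\,u^c_a,\quad
\bar e^c_1e^c_3,\quad \bar e^c_2e^c_4,\quad \bar N_bN_a\qquad(a,b=1,2).
\label{pairs}
\end{equation}
Each of them joins two different branes. We show in Section~2.4 that they are all generated. The
fermions that remain are
\begin{equation}
Q_{1,2,4},\qquad u^c_{3,4,5},\qquad e^c_{1,2,5},\qquad d^c_{1,2,3},\qquad L_{1,2,3}.
\end{equation}
These are three families, and their charges do not depend on the family:
\begin{equation}
r(Q,u^c,d^c,L,e^c,H)=(2,0,2,2,2,1).
\end{equation}
Adding $4Y=(\frac23,-\frac83,\frac43,-2,4,2)$ gives
$(-\frac13,\frac13,\frac13,0,0,0) \bmod 3$, which is $-B$. Therefore, on all SM fields,
\begin{equation}
R\;e^{8\pi iY/3}=e^{-2\pi iB/3}.
\label{triality}
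\end{equation}
The left side is a symmetry of the whole six-dimensional theory. The Higgs expectation value
preserves it, and Section~2.5 shows that the Wilson line scalars do not break it. Hence
\begin{equation}
\Delta B=0 \pmod 3
\end{equation}
in any process among SM particles. All the new particles are heavier than the proton, so the
proton is the lightest state with its value of this charge and cannot decay.
Neutron-antineutron oscillations and dinucleon decay are forbidden as well.

The number of families matters here. By Eq.~(\ref{r}), every $\mathbf{10}$ has
$2r(Q)-r(u^c)-r(e^c)=0 \bmod 3$. Removing massive pairs does not change the sum of this quantity
over all multiplets. Each light family has $2r(Q)-r(u^c)-r(e^c)=2$, which is what forbids the
operator $QQ\,u^{c\dagger}e^{c\dagger}$ of $X$ exchange. The two facts agree because there are
three families.

\subsection{Anomalies}

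Every bulk fermion admits a mass term that respects $SU(5)$ and $R$. It therefore has a
symmetric Pauli-Villars regulator and contributes no anomaly, either in the bulk or on the
branes.

On the brane at $z_k$, $R$ is the product of $W^k\in SU(5)$ and the phase $\omega^q$. It is
enough to check that each brane is separately anomaly free under $SU(5)\times Z_3$. The
$SU(5)^3$ anomaly cancels on each brane by Table~2. The remaining conditions are
\begin{equation}
\sum 2I\,q=0 \pmod 3,\qquad \nu_1-\nu_2=0\pmod 9 .
\label{anom}
\end{equation}
Here $2I=1$ for a $\bar{\mathbf 5}$ and $2I=3$ for a $\mathbf{10}$ or $\overline{\mathbf{10}}$,
and $\nu_q$ is the number of Weyl components with local charge $q$. The first condition is the
invariance of the instanton vertex. The second is the full pure $Z_3$ anomaly, classified by
$\Omega_5^{\rm Spin}(BZ_3)=Z_9$~\cite{GM,Hsieh}. There are no others, because
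$\Omega_5^{\rm Spin}(BSU(5))=0$~\cite{GM} and the only mixed class in degree five is
$H_1(BZ_3)\otimes H_4(BSU(5))=Z_3$.

At $z_0,z_1,z_2$ the first sum equals $18,3,12$, and $\nu_1-\nu_2$ equals $-36,9,-18$. Both
conditions hold on every brane. So $R$ is exact in the quantum theory, and no anomaly obstructs
gauging it.

\subsection{Fermion masses}

We generate the terms (\ref{pairs}) by exchanging massive bulk fields, as in~\cite{AD}. The
messenger $\Psi_c$ contains left-handed fields $\psi_c^{(q)}$ in the $\mathbf{10}$, with local
charge $q\neq c$, and $\chi_c^{(q)}$ in the $\overline{\mathbf{10}}$, with local charge $-q$. In
the basis $q=(c-1,c+1)$, its mass and transverse kinetic terms are $-\chi{\cal M}\psi$, with
\begin{equation}
{\cal M}=\begin{pmatrix}m&2\partial_z\\ 2\partial_{\bar z}&m\end{pmatrix},\qquad
{\cal M}^{-1}=\begin{pmatrix}m&-2\partial_z\\ -2\partial_{\bar z}&m\end{pmatrix}G .
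\end{equation}
For the component with hypercharge $y$, the Green function is the sum over images
\begin{equation}
G(u)=\frac1{2\pi}\sum_{w\in\Lambda}\omega^{-y\,n(w)}K_0(m|u+w|).
\end{equation}

Consider the entry $(q',q)$ of ${\cal M}^{-1}$ from $z_k$ to $z_l$, with $l\ne k$. There are
three nearest images, $u_j=\omega^ju_0$ with $|u_j|=\rho$, and the next ones are at distance
$2\rho$. Since $n(u_{j+1}-u_j)=l-k$, the Wilson line weights the nearest images by
$\omega^{-jy(l-k)}$. The derivative, if present, contributes $\omega^{j(q-q')}$. The three terms
therefore add coherently if
\begin{equation}
q+ky=q'+ly\pmod3,
\label{link}
\end{equation}
and they cancel otherwise. The symmetry $R$ makes this cancellation exact. When (\ref{link})
holds,
\begin{equation}
\left|{\cal M}^{-1}_{q'q}(z_l-z_k)\right|=\frac{3m}{2\pi}K_\nu(m\rho)\left[1+O(e^{-m\rho})\right],
\label{prop}
\end{equation}
with $\nu=0$ for $q=q'$ and $\nu=1$ otherwise. This entry is analytic in $m$, so it can vanish at
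most at isolated values of $m$, which we avoid. For given $q$ and $q'$, exactly one of $Q$,
$u^c$, $e^c$ satisfies (\ref{link}).

The brane mixing terms are
\begin{equation}
\sum_{a=1}^5\sum_{c\ne q_a}\lambda_{ac}\,T_a\chi_c^{(q_a)}
+\sum_{c=1,2}\bar\lambda_{1c}\,\bar T_1\psi_c^{(0)}
+\sum_{c=0,2}\bar\lambda_{2c}\,\bar T_2\psi_c^{(1)},
\end{equation}
each evaluated on the appropriate brane. We work to leading order in these couplings. The
divergences of propagators that begin and end on the same brane are local. They renormalize
$SU(5)$ invariant brane couplings~\cite{GW}.

Integrating out the messengers gives the masses (\ref{pairs}). Each product below is multiplied
by a non-zero factor (\ref{prop}):
\begin{align}
\bar Q_1Q_5&:\ \bar\lambda_{11}\lambda_{51}, &
\bar u^c_1u^c_a&:\ \bar\lambda_{11}\lambda_{a1}, &
\bar e^c_1e^c_3&:\ \bar\lambda_{11}\lambda_{31},\ \bar\lambda_{12}\lambda_{32},\nonumber\\
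\bar Q_2Q_3&:\ \bar\lambda_{22}\lambda_{32}, &
\bar u^c_2u^c_a&:\ \bar\lambda_{20}\lambda_{a0}, &
\bar e^c_2e^c_4&:\ \bar\lambda_{20}\lambda_{40},\ \bar\lambda_{22}\lambda_{42}.
\end{align}
For generic couplings the mass matrices have full rank, and the six masses can be chosen
independently. The two singlet messengers give $\bar N_bN_a$ a mass matrix of rank two in the
same way.

Next we consider the Yukawa couplings. By (\ref{link}), a messenger evaluated on one brane
contains the following light fields from the other branes:
\begin{align}
\text{at } z_0:&\quad \psi_0^{(2)}\ni Q_4,\,e_5^c,\qquad \psi_1^{(2)}\ni e^c_5,\qquad
\psi_1^{(0)}\ni u^c_5,\qquad \psi_2^{(0)}\ni u^c_4,\nonumber\\
\text{at } z_1:&\quad \psi_0^{(1)}\ni Q_1,\,Q_2,\,u^c_5,\qquad \psi_2^{(1)}\ni u^c_3 .
\end{align}
For $a=1,2$, the operators $T_aT_3H$, $T_a\psi_2^{(0)}H$ and $T_a\psi_1^{(0)}H$ at $z_0$ give the
entries $Q_au^c_3$, $Q_au^c_4$ and $Q_au^c_5$ of $Y_u$. The operators $T_4\psi_2^{(1)}H$,
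$T_4T_4H$ and $T_4\psi_0^{(1)}H$ at $z_1$ give $Q_4u^c_3$, $Q_4u^c_4$ and $Q_4u^c_5$. The last
operator also shifts $Q_au^c_4$, and contributions from the same brane shift $Q_au^c_3$ and
$Q_4u^c_4$. The map from the nine coefficients to the nine entries is thus triangular, and $Y_u$
is arbitrary.

The operators $T_aF_jH^\dagger$, $\psi_0^{(2)}F_jH^\dagger$ and $\psi_1^{(2)}F_jH^\dagger$ at
$z_0$ give $Y_d$ and $Y_e$, with rows labeled by $Q$ and $e^c$. The two matrices share two
arbitrary rows, and their third rows are arbitrary and independent. Let $\sigma_1\ge\sigma_2$ be
the singular values of the shared block. Adding a row is a positive rank-one change of
$Y^\dagger Y$. By the converse of the interlacing theorem, it can produce any singular values with
$s_1\ge\sigma_1\ge s_2\ge\sigma_2\ge s_3$. We can therefore reproduce all six eigenvalues if we
choose
\begin{equation}
\max(y_s,y_\mu)\le\sigma_1\le\min(y_b,y_\tau),\qquad
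\max(y_d,y_e)\le\sigma_2\le\min(y_s,y_\mu).
\end{equation}
Both intervals are non-empty for the observed masses. The freedom in $Y_u$ gives the quark
mixing, and the allowed operator $(F_iH)(F_jH)$ gives a general Majorana neutrino mass matrix.
The top Yukawa coupling can be a local entry. The entries that involve messengers are suppressed
by $e^{-m\rho}$, so $m$ should not be much larger than $M_c$.

\subsection{Stability of the vacuum}

The zero modes $A_z^a$ are complex scalars in $(1,1)_0+(1,3)_0+(8,1)_0$. They have $r=1$, so they
must not condense. They have no tree-level mass, and their one-loop potential is
finite~\cite{Hos}.

Let $\phi$ be the shift in the KK momentum of a given component caused by a constant commuting
background $A_{5,6}$. One real massless boson contributes
$-\frac12\int\frac{dt}{t}(4\pi t)^{-2}\sum_{p\in P_\kappa}e^{-t(p+\phi)^2}$ to the potential.
After Poisson resummation the total is
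\begin{equation}
V=-\frac{\cal A}{\pi^3}\sum_{\rm components}f\sum_{w\ne0}
\frac{\omega^{\kappa n(w)}\,e^{i\phi\cdot w}}{|w|^6}+{\rm const}.
\end{equation}
Here $f=4$ for a gauge field, $f=2$ for a complex scalar, and $f=-8$ for a Dirac fermion. We
neglect the $O(e^{-ma})$ contribution of the messengers.

The symmetry $w\to\omega w$ removes the term linear in $\phi$. In the quadratic term it replaces
$(\phi\cdot w)^2$ by $|\phi|^2|w|^2/2$. Define
\begin{equation}
Z(s)=\sum_{0\ne\alpha\in\mathbb Z[\omega]}|\alpha|^{-2s}=6\,\zeta(s)L(s),
\end{equation}
where $L(s)=1-2^{-s}+4^{-s}-5^{-s}+\cdots$. The sublattice $n(w)=0$ contributes $1/9$ of
$Z(2)\simeq7.711$. Hence $\sum_{w\ne0}\omega^{\kappa n(w)}|w|^{-4}$ equals $Z(2)/a^4$ for
$\kappa=0$, and $\frac19-\frac12\cdot\frac89=-\frac13$ times this for $\kappa\ne0$.

Let $I_i$, with $i=1,2,3$, be the Dynkin indices under $U(1)$, $SU(2)$ and $SU(3)$ in the $SU(5)$
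normalization. The quadratic term is
$V={\cal A}Z(2)(4\pi^3a^4)^{-1}\xi_i\,[(A_5^a)^2+(A_6^a)^2]$, summed over the SM generators, where
\begin{equation}
\xi_i=\sum_{\rm fields}f\left[I_i(\kappa=0)-\tfrac13I_i(\kappa\ne0)\right].
\label{xi}
\end{equation}
With the kinetic term $(\partial A_{5,6}^a)^2/2g^2$ and $\alpha_U=g^2/4\pi$, the scalar masses are
\begin{equation}
\mu_i^2=\frac{9\sqrt3\,Z(2)}{16\pi^4}\,\alpha_U\,\xi_i\,M_c^2\simeq0.0771\,\alpha_U\,\xi_i\,M_c^2 .
\label{mu}
\end{equation}
The indices are $(\frac3{10},\frac12,0)$ for $L$, $(\frac15,0,\frac12)$ for $d^c$,
$(\frac35,0,0)$ for $e^c$, $(\frac9{10},\frac32,\frac32)$ for $Q+u^c$, and $(5,3,2)$ for the
broken generators. They give the last column of Table~1, and in total
\begin{gather}
\xi_1=\frac{20n_S-28n_5-36n_{10}-93}{15},\qquad
\xi_2=5+\tfrac43n_S-4n_5+4n_{10},\nonumber\\
\xi_3=9+\tfrac43(n_S+n_5)+4n_{10}.
\end{gather}
All three are positive for large enough $n_S$. For $n_5=n_{10}=0$ it suffices to take $n_S\ge5$.
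The background (\ref{bc}) is then a strict local minimum, and $R$ is unbroken.

\subsection{Gauge coupling unification}

The background is locally pure gauge and all local operators are $SU(5)$ invariant. So neither
brane kinetic terms nor higher-dimensional operators split the gauge couplings at tree level.

At one loop, a KK tower with bulk mass $m_f$ and beta function coefficient $b_i$ contributes
\begin{equation}
\delta\alpha_i^{-1}=\frac{b_i}{4\pi}\int\frac{dt}{t}\,\Theta_\kappa(t)\,e^{-tm_f^2},\qquad
\Theta_\kappa(t)=\sum_{p\in P_\kappa}e^{-tp^2}.
\end{equation}
Since $\Theta_1=\Theta_2$, an $SU(5)$ multiplet gives a term proportional to $\Theta_1$ that is
independent of $i$, plus a term $\Theta_0-\Theta_1$ from its $\kappa=0$ components. We absorb the
first term in $\alpha_U^{-1}$. The second is finite, because Poisson resummation shows that
$\Theta_0-\Theta_1$ vanishes exponentially as $t\to0$.

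The non-zero points of $P_0$ have the zeta function $M_c^{-2s}3^{-s}Z(s)$, and $P_1$ has
$M_c^{-2s}\frac12(1-3^{-s})Z(s)$. With $\Delta(s)=\frac12(3^{1-s}-1)Z(s)$ and $m_f\ll M_c$,
\begin{equation}
\int_0^\infty\frac{dt}{t}(\Theta_0-\Theta_1)e^{-tm_f^2}
=\lim_{s\to0}\Gamma(s)\left[m_f^{-2s}+M_c^{-2s}\Delta(s)\right]=\ln\frac{M_U^2}{m_f^2}.
\end{equation}
Here we used $\Delta(0)=-1$ and defined $M_U^2=M_c^2e^{\Delta'(0)}$. The standard values
$L(0)=\frac13$ and $L'(0)=\ln[\Gamma(\frac13)/\Gamma(\frac23)]-\frac13\ln3$ give
\begin{equation}
\frac{M_U^2}{M_c^2}=\frac{3^{5/2}}{2\pi}\,\frac{\Gamma(2/3)^3}{\Gamma(1/3)^3},\qquad
M_U\simeq0.566\,M_c .
\end{equation}
So the whole KK correction amounts to running the zero modes up to $M_U$, whatever the light bulk
fields are. The messengers give exponentially small non-universal terms. The brane fields fill
$SU(5)$ multiplets, so we may use the same $M_U$ for them. In the $\overline{\rm MS}$ scheme,
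\begin{equation}
\alpha_i^{-1}(M_Z)=\alpha_U^{-1}+\frac{C_i}{12\pi}
+\frac{b_i^{\rm SM}}{2\pi}\ln\frac{M_U}{M_Z}+\sum_f\frac{b_i^f}{2\pi}\ln\frac{M_U}{m_f}.
\label{run}
\end{equation}
Here $C_i=(0,2,3)$ is the usual conversion from dimensional reduction,
$b^{\rm SM}=(\frac{41}{10},-\frac{19}6,-7)$, and $f$ runs over the new particles below $M_U$.

The triplet and octet scalars have $b^f=(0,\frac23,0)$ and $(0,0,1)$. Each light bulk $\mathbf 5$
has $b^f=(\frac45,\frac43,0)$, and each light bulk $\mathbf{10}$ has $b^f=(\frac85,0,0)$. We give
these bulk fermions a common mass $m_L$. We give the charged pairs in (\ref{pairs}) the common
mass $10^{-2}M_U$, so that they contribute the universal amount $b^f=(4,4,4)$.

We take $\alpha_i^{-1}(M_Z)=(59.02,\,29.58,\,8.47)$ and write $\ell=\ln(M_U/M_Z)$,
$x=\ln(M_U/m_L)$ and $\ell_i=\ln(M_U/\mu_i)$. The differences of Eq.~(\ref{run}) are
\begin{align}
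185.3&=\tfrac{109}{15}\,\ell+\left(\tfrac85n_{10}-\tfrac8{15}n_5\right)x-\tfrac23\ell_2,\nonumber\\
132.8&=\tfrac{23}{6}\,\ell+\tfrac43n_5\,x+\tfrac23\ell_2-\ell_3 .
\label{match}
\end{align}

\paragraph{Model I.}
Take $(n_S,n_5,n_{10})=(9,1,0)$, so that $\xi=(\frac{59}{15},13,\frac{67}3)$.
Eqs.~(\ref{mu}), (\ref{run}) and (\ref{match}) are solved by $\ell_2=1.22$, $\ell_3=0.95$,
$\ell=27.2$ and $x=21.5$. This gives
\begin{equation}
M_c\simeq1\times10^{14}\ {\rm GeV},\qquad m_L\simeq26\ {\rm TeV},\qquad \alpha_U^{-1}\simeq35.6 .
\end{equation}
Extra light doublets are known to give unification near this scale~\cite{ADK}. In ordinary
$SU(5)$, such a scale is excluded by proton decay.

\paragraph{Model II.}
Take $(n_S,n_5,n_{10})=(18,3,3)$, so that $\xi=(5,29,49)$. Now $\ell_2=0.67$, $\ell_3=0.40$,
$\ell=18.9$ and $x=15.0$. This gives
\begin{equation}
M_c\simeq3\times10^{10}\ {\rm GeV},\qquad m_L\simeq4.5\ {\rm TeV},\qquad \alpha_U^{-1}\simeq26.5 .
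\end{equation}
The $X,Y$ bosons are five orders of magnitude lighter than the usual bound, and there are
vector-like leptons at a few TeV.

These are one-loop values. As a measure of the bulk loop expansion we take
$g^2{\cal A}M_c^2/(4\pi)^3$ times the total index of the bulk Weyl fermions. It is about $0.05$ in
Model~I and $0.14$ in Model~II, so the cutoff is a few times $M_c$. Higher orders will shift the
numbers, but they cannot affect Eq.~(\ref{triality}).

\section{Generalization, Discussion and Conclusion}

We now ask whether the construction extends to other compactifications. Let the extra space be
$\mathbb R^D/\Gamma$, where $D\le2$ and $\Gamma$ is a crystallographic group. This covers the
circle, $S^1/(Z_2\times Z_2')$ and all seventeen flat two-dimensional orbifolds.

Suppose that the twists break $SU(5)$ to the SM group. Their $SU(5)$ parts are then hypercharge
rotations, and they multiply the $X$ boson by a non-trivial character $\eta:\Gamma\to U(1)$. We
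say that $SU(5)$ is \emph{locally unbroken} if $\eta(\gamma)=1$ whenever $\gamma$ has a fixed
point. The fermions may be in any representations, in the bulk or on branes, with any masses or
background fluxes that are $SU(5)$ singlets. We assume that the massless charged fermions are
three families.

Let $h$ be an unbroken symmetry that commutes with the SM gauge group and is made of an isometry,
a gauge transformation and a flavor transformation. We assume that it allows the SM Yukawa
couplings and has no $SU(2)$ anomaly. We also assume that it acts by family-independent phases
$\alpha_Q,\alpha_u,\alpha_d,\alpha_L,\alpha_e$, as the observed mixings require.

\medskip
\noindent{\bf Theorem.} {\it If $SU(5)$ is locally unbroken and $h$ forbids the operator
$QQ\,u^{c\dagger}e^{c\dagger}$, then $D=2$, $\Gamma$ is a hexagonal lattice of translations,
$\eta(w)=\omega^{\pm n(w)}$, and $h$ rotates the torus by $\pm2\pi/3$.}

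\medskip
\noindent{\it Proof.}
The operator has the phase $\delta(h)=\alpha_Q^2/(\alpha_u\alpha_e)$. The Yukawa couplings give
$\delta=\alpha_Q^3\alpha_L$, and the $SU(2)$ instanton gives $\delta^3=1$. Since $\delta\ne1$, it
has order three. The gauge part of $h$ is a hypercharge rotation. It does not affect $\delta$, so
we remove it.

We use a character-valued index, in the spirit of~\cite{GoW}. Let $V$ be the space of left-handed
modes, ${\cal M}:V\to V^*$ their mass operator, and $g$ a diagonal element of $SU(5)$. Define
\begin{equation}
J(h,g)={\rm Tr}_V\,hg\,e^{-t{\cal M}^\dagger{\cal M}}
-{\rm Tr}_{V^*}\,hg\,e^{-t{\cal M}{\cal M}^\dagger}.
\end{equation}
Massive modes cancel. So $J$ is independent of $t$, and we may compute it with the interactions
and the brane-bulk mixing switched off. Up to a constant from singlets,
\begin{equation}
J(h,g)=3\sum_{f=Q,u,d,L,e}\left[\alpha_f\,{\rm tr}_f\,g-{\rm c.c.}\right].
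\label{J}
\end{equation}
By the method of images, $J$ is also a sum over $\gamma\in\Gamma$ of heat kernels on the covering
space, evaluated between a point and its image under $\gamma h$. As $t\to0$, only the terms for
which $\gamma h$ has a fixed point survive. This has two consequences.

(a) Some $\gamma h$ has a fixed point, since (\ref{J}) does not vanish. The transformations $h$
and $\gamma h$ act in the same way on the fields, so we may assume that $h$ has a fixed point.

(b) If a symmetry $h'$ of this kind acts trivially on $\mathbb R^D$, then $\delta(h')=1$. Indeed,
only elements $\gamma$ with fixed points contribute to $J(h',g)$. Their twists commute with
$SU(5)$, and so does the heat kernel on the covering space. Hence $J(h',g)$ is invariant under
the Weyl group of $SU(5)$. The weights of $Q$, $u^c$ and $e^c$ form a single Weyl orbit, which
contains no other weight appearing in (\ref{J}). So their three phases are equal.

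The linear part of $h$ preserves the translation lattice $\Lambda$ of $\Gamma$, so its order $N$
is $1$, $2$, $3$, $4$ or $6$. By (a), $h^N$ acts trivially on $\mathbb R^D$, and by (b),
$\delta^N=1$. Thus $N=3$ or $6$. It follows that $D=2$, that $\Lambda$ is hexagonal, and that a
power $h_3$ of $h$ is a rotation of order three.

Suppose that $\Gamma\ne\Lambda$. Then $\Gamma$ contains a non-trivial rotation $s$: if
$\gamma\in\Gamma$ reverses orientation, we can take $s=h_3\gamma h_3^{-1}\gamma^{-1}$. Every
translation $w=(ws)s^{-1}$ is a product of two rotations, and rotations have fixed points. So
$\eta=1$ on all orientation-preserving elements.

Now let $\gamma(z)=\sigma z+b$ be an element that reverses orientation. Any reflection $\sigma$ of
the hexagonal lattice exchanges the vectors $e,e'$ of some basis. The translation
$\gamma^2=b+\sigma b$ is fixed by $\sigma$, so it equals $j(e+e')$ for an integer $j$. Then
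$z\mapsto\gamma(z)-je$ is an element of $\Gamma$ that squares to the identity and so has a fixed
point. Hence $\eta(\gamma)=1$. This makes $\eta$ trivial, a contradiction.

Therefore $\Gamma=\Lambda$. Invariance under $h_3$ gives $\eta(\omega w)=\eta(w)$, so $\eta$
factors through $\Lambda/(1-\omega)\Lambda=Z_3$, and $\eta=\omega^{\pm n}$. Finally, $N=6$ would
require $\eta(-w)=\eta(w)$, which is false. \hfill$\square$

\medskip
The two signs of $\eta$ are related by $z\to-z$, and Section~2 shows that this one remaining case
is realized. In particular, no choice of matter or twists on the orbifolds of~\cite{Li}, or on the
circle used as an example in~\cite{MRV}, gives both locally unbroken $SU(5)$ and a proton
protected by such a symmetry. With more than two extra dimensions there may be other solutions.

Several questions remain open. We have not solved the gauge hierarchy problem, which was one aim
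of~\cite{Li}. The proton is stable for any $M_c$, but our examples of unification lie far above
the TeV scale and need one tuning of the Higgs mass. We have shown that the vacuum is a local
minimum at one loop. It need not be the global minimum, and we have not computed its lifetime. We
have also not studied the stabilization of the torus and the branes in gravity, or the cosmology
of the stable and long-lived heavy particles.

To conclude, proton stability in a higher-dimensional $SU(5)$ theory does not require a point
where $SU(5)$ is broken. On the hexagonal torus, a Wilson line breaks the gauge symmetry and
splits the Higgs multiplet, and the rotation of order three becomes an exact baryon triality.
Charge quantization and calculable gauge coupling unification are both retained.

\end{document}
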